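\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OD}{\mathrm{OD}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Second moment via unfolding]{Second moment of $\mathrm{GL(3)}\times\mathrm{GL(2)}$ $L$--functions via unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11F66, 11M41; Secondary 11N35.}
\keywords{Rankin--Selberg $L$-functions, moments, large sieve.}

\begin{abstract}
Let $\pi$ be a fixed Hecke--Maass cusp form for $SL(3,\mathbb Z)$. Kumar, Mallesham and Panigrahy proved a Lindel\"of--consistent bound for the second moment of $L(1/2,\pi\times f)$ over newforms $f$ of level $M_1M_2$ with nebentypus modulo $M_1$, for distinct primes $M_1,M_2$ with $M_2\le M_1^{1+\epsilon}$. We give a short proof, valid for arbitrary positive integers $M_1,M_2$ in this range. It uses no trace formula, Kloosterman sums, Bessel functions or Voronoi summation.
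\end{abstract}

\maketitle

\section{Introduction}
The Lindel\"of hypothesis predicts that a moment of central $L$-values is not much larger than the size of the family. This is hardest to verify when the family is small compared with the conductor, and for $L$-functions of degree six it is known in few cases.

In the spectral aspect, Young \cite{Y} proved such a bound for the second moment of $L(1/2+it_f,\pi\times f)$, where $\pi$ is a fixed cusp form on $\mathrm{GL(3)}$ and $f$ runs over Maass forms with $t_f\le T$. Qi \cite{Qi} shortened the range to $T<t_f\le T+\sqrt T$, and L.~Li \cite{Li} recently streamlined these proofs and extended them to $\mathrm{GL}(d)$. In the level aspect, Djankovi\'c \cite{Dj} bounded the sixth moment of $L(1/2,f)$ over newforms on $\Gamma_1(q)$ using the asymptotic large sieve of Iwaniec and Li \cite{IL}, and Chandee and Li \cite{CL} reached the eighth moment.

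The level analogue of Qi's theorem is due to Kumar, Mallesham and Panigrahy \cite{KMP}. Fix a Hecke--Maass cusp form $\pi$ for $SL(3,\mathbb Z)$ and a weight $k$. For $M=M_1M_2$, let $H_k^\star(M,\psi)$ be the set of normalized newforms of weight $k$, level $M$ and nebentypus $\psi$, and put
\[
\mathcal S_\pi(M)=\sum_{\substack{\psi\,(M_1)\\ \psi(-1)=(-1)^k}}\ \sumh_{f\in H_k^\star(M,\psi)}|L(1/2,\pi\times f)|^2,
\]
with the harmonic weights \eqref{weights}. They showed that $\mathcal S_\pi(M)\ll M_1M^\epsilon$ when $k\ge3$ and $M_1,M_2$ are distinct primes with $M^\epsilon\le M_2\le M_1^{1+\epsilon}$. We give a simpler proof of their theorem, in the following more general form.

\begin{theorem}\label{main}
Let $k\ge2$, let $M_1,M_2$ be any positive integers, and let $M=M_1M_2$. Then
\[
\mathcal S_\pi(M)\ll_{\pi,k,\epsilon}M^\epsilon\big(M_1+M_1^{1/4}M_2^{3/4}\big).
\]
In particular, $\mathcal S_\pi(M)\ll_{\pi,k,\epsilon}M_1^{1+\epsilon}$ whenever $M_2\le M_1^{1+\epsilon}$.
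\end{theorem}

The proof in \cite{KMP} applies the Petersson formula, separates variables in the Kloosterman sums and Bessel functions, and then uses $\mathrm{GL(3)}$ Voronoi summation, with a different treatment for each of several ranges. Our main step is the elementary inequality of Lemma~\ref{unfold}. It comes from the technique of Iwaniec that Duke \cite[\S2]{Du} used for forms of weight one: integrate a cusp form over a strip, and count how often the strip covers the modular curve. Duke bounds this multiplicity by its maximum. We keep it inside the integral, where the average over $\psi$ makes it concentrate near fractions with small denominators divisible by $M_2$.

What remains is a second moment of the twists $L(1/2+it,\pi\times\chi)$, for which the classical large sieve suffices. Passing to this moment by Plancherel's theorem, in place of Voronoi summation, is the method of \cite{Li} in the spectral aspect. Our Lemmas~\ref{planch}, \ref{euler}, \ref{chars} and \ref{hybrid} have counterparts there. That paper starts from an inequality of Qi derived from the Kuznetsov formula, and treats two ranges separately. Here Lemma~\ref{unfold} replaces the trace formula, and one estimate covers all ranges.

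Implied constants may depend on $\pi$, $k$ and $\epsilon$, and the small number $\epsilon>0$ may change from line to line. We write $e(x)=e^{2\pi ix}$, and $\tau$ is the divisor function. A star restricts a sum to primitive characters or to reduced residues.

\section{Preliminaries}
\subsection{Holomorphic cusp forms}
Let $\mathcal F$ be the union of the sets $H_k^\star(M,\psi)$ occurring in $\mathcal S_\pi(M)$. We regard each $\psi$ as a character modulo $M$. Write $z=x+iy$ and $\mathrm d^*z=y^{-2}\dd x\dd y$. For $f\in\mathcal F$ we have
\[
f(z)=\sum_{m\ge1}\lambda_f(m)m^{(k-1)/2}e(mz),\qquad \lambda_f(1)=1,
\]
and the harmonic average is
\begin{equation}\label{weights}
\sumh_f\alpha_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_f\frac{\alpha_f}{\|f\|^2},\qquad
\|f\|^2=\int_{\Gamma_0(M)\backslash\mathbb H}y^k|f(z)|^2\dd^*z.
\end{equation}
Put
\[
\Gamma=\Big\{\begin{pmatrix}*&*\\c&d\end{pmatrix}\in\Gamma_0(M):\ d\equiv\pm1\bmod M_1\Big\}\Big/\{\pm I\}.
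\]
This group has index at most $M_1$ in $\Gamma_0(M)/\{\pm I\}$. Each of its elements has a representative with $d\equiv1\bmod M_1$, under which every $f\in\mathcal F$ is modular. The forms in $\mathcal F$ are pairwise orthogonal on $\Gamma\backslash\mathbb H$: for different $\psi$ by orthogonality of characters, and for the same $\psi$ because they are distinct newforms. Hence, for any linear combination $F=\sum_{f\in\mathcal F}c_ff$, the function $y^k|F|^2$ is $\Gamma$-invariant and
\begin{equation}\label{orth}
\int_{\Gamma\backslash\mathbb H}y^k|F(z)|^2\dd^*z\le M_1\sum_{f\in\mathcal F}|c_f|^2\|f\|^2.
\end{equation}

\subsection{Large sieve inequality and Plancherel's theorem}
In this subsection $(c_n)_{n\ge1}$ is any finitely supported complex sequence. The first lemma is a standard variant of Gallagher's hybrid large sieve.

\begin{lemma}\label{sieve}
Let $Y,T\ge1$ and let $D$ be a positive integer. Then
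\[
\sum_{\substack{r\le Y\\ D\mid r}}\ \sumstar_{\chi\,(r)}\int_{-T}^T\Big|\sum_nc_n\chi(n)n^{-it}\Big|^2\dd t\ll\sum_n\Big(\frac{Y^2T}{D}+n\Big)|c_n|^2.
\]
\end{lemma}
\begin{proof}
We may assume $D\le Y$. The reduced fractions $b/r$ with $r\le Y$ and $D\mid r$ are $D/Y^2$-spaced modulo $1$. Expanding $\chi$ by Gauss sums and applying the large sieve \cite[Theorem 1]{MV}, we get for any interval $J$
\[
\sum_{\substack{r\le Y\\ D\mid r}}\ \sumstar_{\chi\,(r)}\Big|\sum_{n\in J}c_n\chi(n)\Big|^2
\le\sum_{\substack{r\le Y\\ D\mid r}}\ \sumstar_{b\,(r)}\Big|\sum_{n\in J}c_ne\Big(\frac{bn}r\Big)\Big|^2
\ll\Big(\frac{Y^2}{D}+|J|\Big)\sum_{n\in J}|c_n|^2.
\]
Gallagher's inequality \cite[Theorem 1]{Ga} states that
\[
\int_{-T}^T\Big|\sum_nc_n\chi(n)n^{-it}\Big|^2\dd t\ll T^2\int_0^\infty\Big|\sum_{y<n\le ye^{1/T}}c_n\chi(n)\Big|^2\frac{\dd y}{y}.
\]
Sum this over $r$ and $\chi$, and take $J=(y,ye^{1/T}]$. A given $n$ lies in $J$ for a set of $y$ of logarithmic measure $1/T$, and then $|J|\ll n/T$. This gives the claim.
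\end{proof}

\begin{lemma}\label{planch}
Let $U\in C_c^\infty(0,\infty)$ and $T\ge1$. Then
\[
\int_{-T}^T\int_0^\infty\Big|\sum_nc_nU(ny)e(uny)\Big|^2\frac{\dd y}y\dd u
\ll_U\int_{\mathbb R}\Big|\sum_nc_nn^{-it}\Big|^2\frac{\dd t}{(1+|t|/T)^2}.
\]
\end{lemma}
\begin{proof}
By Plancherel's theorem for the Mellin transform in $y$, the left side equals
\[
\frac1{2\pi}\int_{\mathbb R}\Big|\sum_nc_nn^{-it}\Big|^2\int_{-T}^T|\Phi(u,t)|^2\dd u\dd t,
\qquad\Phi(u,t)=\int_0^\infty U(\xi)\xi^{it-1}e(u\xi)\dd\xi.
\]
The $u$-integral is $O(1)$ by Plancherel's theorem for the Fourier transform. Also
\[
-it\,\Phi(u,t)=\int_0^\infty U'(\xi)\xi^{it}e(u\xi)\dd\xi+2\pi iu\int_0^\infty U(\xi)\xi^{it}e(u\xi)\dd\xi,
\]
and the same theorem, applied to these two integrals, shows that the $u$-integral is $O(T^2/t^2)$.
\end{proof}

\subsection{Automorphic forms on $\mathrm{GL(3)}$}
We recall some standard facts from \cite[Chapters 6, 7 and 12]{Go}. The normalized coefficients $\lambda_\pi(\ell,m)$ are multiplicative and satisfy
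\begin{equation}\label{hecke}
\lambda_\pi(\ell,m)=\sum_{d\mid(\ell,m)}\mu(d)\overline{\lambda_\pi(1,\ell/d)}\,\lambda_\pi(1,m/d).
\end{equation}
For a primitive character $\chi$ modulo $r\ge1$, and for $f\in H_k^\star(M,\psi)$, we have
\begin{align*}
L(s,\pi\times\chi)&=\sum_{m\ge1}\frac{\lambda_\pi(1,m)\chi(m)}{m^s}=\prod_p\prod_{j=1}^3\Big(1-\frac{\alpha_j(p)\chi(p)}{p^s}\Big)^{-1},\\
L(s,\pi\times f)&=\sum_{\ell,m\ge1}\frac{\lambda_\pi(\ell,m)\lambda_f(m)\psi(\ell)}{(\ell^2m)^s}
\end{align*}
when $\Re s$ is large. Here the $\alpha_j(p)$ are the roots of $X^3-\lambda_\pi(1,p)X^2+\overline{\lambda_\pi(1,p)}X-1$. By Rankin--Selberg theory, $\sum_m|\lambda_\pi(1,m)|^2m^{-1-\epsilon}$ converges. By \cite{LRS}, we have $|\alpha_j(p)|\le p^{2/5}$, and the archimedean parameters $\kappa_j$ of $\pi$ satisfy $|\Re\kappa_j|\le2/5$.

Both $L$-functions are entire, grow polynomially in vertical strips, and satisfy the usual functional equation (see also \cite{JPSS}). Their conductors $\mathfrak q$ are $r^3$ and $M^3$, and their gamma factors $L_\infty(s)$ are
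\[
\prod_{j=1}^3\Gamma_{\mathbb R}\Big(s+\frac{1-\chi(-1)}2+\kappa_j\Big)
\quad\text{and}\quad
\prod_{j=1}^3\Gamma_{\mathbb C}\Big(s+\frac{k-1}2+\kappa_j\Big),
\]
respectively. Write either $L$-function as $L(s)=\sum_n\lambda(n)n^{-s}$. On $\Re s=1/2$ the two sums in the approximate functional equation \cite[Theorem 5.3]{IK} are complex conjugates, so
\begin{equation}\label{afe}
|L(s)|\le2\Big|\sum_{n\ge1}\frac{\lambda(n)}{n^s}W_s\Big(\frac n{\sqrt{\mathfrak q}}\Big)\Big|,\qquad
W_s(x)=\frac1{2\pi i}\int_{(\sigma)}\frac{L_\infty(s+w)}{L_\infty(s)}\,\frac{e^{w^2}}{x^w}\,\frac{\dd w}w,
\end{equation}
for any $\sigma>0$.

Let $\rho$ be the completely multiplicative function with $\rho(p)=\max_j|\alpha_j(p)|$. Since the $\alpha_j(p)$ have product $1$, we have $1\le\rho(n)\le n^{2/5}$.

\begin{lemma}\label{rho}
We have $|\lambda_\pi(\ell,m)|\le\tau(\ell m)^5\rho(\ell m)$, and $\sum_n\rho(n)^2n^{-1-\epsilon}$ converges.
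\end{lemma}
\begin{proof}
The Euler product gives $|\lambda_\pi(1,m)|\le\tau(m)^2\rho(m)$, so \eqref{hecke} gives the first claim. Cauchy's bound for the roots of a polynomial gives $\rho(p)\le2+|\lambda_\pi(1,p)|$. Hence $\sum_p\rho(p)^2p^{-1-\epsilon}$ converges. Its terms are less than $1$, so $\prod_p(1-\rho(p)^2p^{-1-\epsilon})^{-1}$ converges too.
\end{proof}

\begin{lemma}\label{euler}
Let $\ell,h\ge1$, and let $\chi$ modulo $g$ be induced by the primitive character $\chi^*$. Then
\[
\sum_{m\ge1}\frac{\lambda_\pi(\ell,hm)\chi(m)}{m^s}=P(s)L(s,\pi\times\chi^*),
\]
where $P(s)$ is holomorphic and $O\big((\ell hg)^\epsilon\rho(\ell h)\big)$ in $\Re s\ge1/2$.
\end{lemma}
\begin{proof}
The series and the $L$-function have the same Euler factor at every $p\nmid\ell hg$. Let $p\mid\ell hg$ and $p^a\,\|\,\ell h$. By Lemma~\ref{rho}, the quotient of the two factors at $p$ is holomorphic in $\Re s\ge1/2$, and is bounded there by
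\[
8\sum_{j\ge0}(a+j+1)^5\rho(p)^{a+j}p^{-j/2}\le8(a+1)^5\rho(p)^a\sum_{j\ge0}(j+1)^52^{-j/10}\ll(a+1)^5\rho(p)^a.
\]
Take the product over $p\mid\ell hg$ and use the divisor bound.
\end{proof}

\section{Approximate functional equation}
Put $Z=M^{3/2}$ and apply \eqref{afe} to $L(1/2,\pi\times f)$. The function $W=W_{1/2}$ depends only on $\pi$ and $k$, and moving the contour gives $x^jW^{(j)}(x)\ll_{j,A}(1+x)^{-A}$ for all $j,A\ge0$. Choose a smooth $V_0$ supported in $[1,2]$ with $\sum_NV_0(m/N)=1$ for $m\ge1$, where $N$ runs over the numbers $2^{j/2}$, $j\ge-1$. The function
\[
V(x)=V_{\ell,N}(x)=(1+\ell^2N/Z)\,V_0(x)\,W(\ell^2Nx/Z)
\]
satisfies $V^{(j)}\ll_j1$, uniformly in $\ell$, $N$ and $M$. Define
\begin{equation}\label{coeff}
a_{\ell,N}(m)=\frac{\lambda_\pi(\ell,m)}{\sqrt m}V\Big(\frac mN\Big),\qquad
\mathcal T(\ell,N)=\sumh_{f\in\mathcal F}\Big|\sum_ma_{\ell,N}(m)\lambda_f(m)\Big|^2.
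\end{equation}
Minkowski's inequality then gives
\begin{equation}\label{minkowski}
\mathcal S_\pi(M)^{1/2}\le2\sum_{\ell\ge1}\sum_N\frac{\mathcal T(\ell,N)^{1/2}}{\ell\,(1+\ell^2N/Z)}.
\end{equation}

\section{Unfolding}
In this section we bound sums like $\mathcal T(\ell,N)$ for arbitrary coefficients. Put
\[
Q=\frac{3N}{M_1},\qquad B=\Big\{x+iy:\ 0\le x<1,\ \frac1N\le y\le\frac2N\Big\},
\]
and let $\nu(z)=\#\{\gamma\in\Gamma:\gamma z\in B\}$. The function $\nu$ is finite and $\Gamma$-invariant, and $\nu\ge1$ on $B$.

\subsection{Counting matrices}
\begin{lemma}\label{count}
For $z\in B$ we have
\[
\nu(z)\le1+2\sum_{\substack{1\le q\le Q\\ M_2\mid q}}\#\Big\{b\in\mathbb Z:\ \Big|x-\frac bq\Big|\le\frac{yQ}q\Big\}.
\]
\end{lemma}
\begin{proof}
Suppose that $\gamma z\in B$, and let $(c,d)$ be the bottom row of $\gamma$, with $c\ge0$. Two matrices with the same bottom row differ by an integer translation, and $B$ has width $1$. So $(c,d)$ determines $\gamma$, and $c=0$ gives only the identity.

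If $c>0$, write $c=M_1q$ with $M_2\mid q$, and $d=\pm1-M_1b$. Since $|cz+d|^2=y/\Im(\gamma z)\le2$, we have
\[
M_1q/N\le cy\le\sqrt2,\qquad M_1|qx-b|\le1+|cx+d|\le3\le3Ny.
\]
Thus $q\le Q$ and $|x-b/q|\le yQ/q$. Each pair $(q,b)$ comes from at most two rows.
\end{proof}

\subsection{Duality}
\begin{lemma}\label{unfold}
For any complex numbers $a(m)$ supported on $N\le m\le2N$, we have
\[
\sumh_{f\in\mathcal F}\Big|\sum_ma(m)\lambda_f(m)\Big|^2\ll M_1\sum_m|a(m)|^2+\frac{M_1}N\,\OD(a),
\]
where
\[
\OD(a)=\sum_{\substack{1\le q\le Q\\ M_2\mid q}}\int_{\mathbb R}\ \sum_{b\,(q)}\Big|\sum_m\frac{a(m)}{m^{it}}e\Big(\frac{bm}q\Big)\Big|^2\frac{\dd t}{(1+q|t|/Q)^2}.
\]
\end{lemma}
\begin{proof}
Put $A_f=\sum_ma(m)\lambda_f(m)$. We must bound $S=\sum_{f\in\mathcal F}|A_f|^2/\|f\|^2$. Fix $U\in C_c^\infty(0,\infty)$ with $U(\xi)=\xi^{(1-k)/2}e^{2\pi\xi}$ on $[1,4]$, and set
\[
F(z)=\sum_{f\in\mathcal F}\frac{\overline{A_f}}{\|f\|^2}f(z),\qquad G(z)=\sum_ma(m)U(my)e(-mx).
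\]
For $1/N\le y\le2/N$ we have $\int_0^1y^{k/2}f(z)G(z)\dd x=y^{1/2}A_f$. Therefore
\[
\int_By^{k/2}FG\dd^*z=(2-\sqrt2)N^{1/2}S.
\]
Since $B$ covers the point $\Gamma z$ exactly $\nu(z)$ times, for almost all $z$, \eqref{orth} gives
\[
\int_B\frac{y^k|F|^2}{\nu}\dd^*z\le\int_{\Gamma\backslash\mathbb H}y^k|F|^2\dd^*z\le M_1S.
\]
By Cauchy's inequality, the last two displays imply
\[
S\ll\frac{M_1}N\int_B|G|^2\,\nu\dd^*z.
\]

Now insert Lemma~\ref{count}. By Parseval's identity, the term $1$ contributes $O(N\sum_m|a(m)|^2)$ to the integral. For a given $q$, we use the periodicity of $G$ to replace $b\in\mathbb Z$, $x\in[0,1)$ by $b$ modulo $q$, $x\in\mathbb R$. We then substitute $x=b/q+uy$ and change the signs of $b$ and $u$. The contribution of $q$ becomes
\[
2\sum_{b\,(q)}\int_{-Q/q}^{Q/q}\int_{1/N}^{2/N}\Big|\sum_ma(m)e\Big(\frac{bm}q\Big)U(my)e(umy)\Big|^2\frac{\dd y}y\dd u.
\]
Extend the inner integral to $(0,\infty)$ and apply Lemma~\ref{planch} with $T=Q/q$.
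\end{proof}

\section{Analysis of $\OD(a_{\ell,N})$}
We return to the coefficients \eqref{coeff}.

\subsection{Character sum}
\begin{lemma}\label{chars}
For $q\ge1$ and $t\in\mathbb R$ we have
\begin{multline*}
\sum_{b\,(q)}\Big|\sum_m\frac{a_{\ell,N}(m)}{m^{it}}e\Big(\frac{bm}q\Big)\Big|^2\\
\ll(\ell q)^\epsilon\rho(\ell)^2\sum_{dr=q}\rho(d)^2\ \sumstar_{\chi\,(r)}\int_{\mathbb R}\frac{|L(1/2+it+iv,\pi\times\chi)|^2}{(1+|v|)^4}\dd v.
\end{multline*}
\end{lemma}
\begin{proof}
Open the square and sum over $b$. This forces the two variables to be congruent modulo $q$, so they have the same greatest common divisor $h$ with $q$. Dividing them by $h$ and detecting the congruence with characters modulo $g=q/h$, we see that the left side equals
\[
\sum_{hg=q}\frac q{\varphi(g)}\sum_{\chi\,(g)}\Big|\sum_m\frac{a_{\ell,N}(hm)\chi(m)}{(hm)^{it}}\Big|^2.
\]
Let $\widetilde V$ be the Mellin transform of $V$, so that $\widetilde V(iv)\ll(1+|v|)^{-4}$. By Mellin inversion and Lemma~\ref{euler}, the sum over $m$ is
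\[
\frac1{2\pi}\int_{\mathbb R}\widetilde V(iv)N^{iv}h^{-s}P(s)L(s,\pi\times\chi^*)\dd v,\qquad s=\tfrac12+it+iv.
\]
No pole is crossed in moving to this line, because $L(s,\pi\times\chi^*)$ is entire. Apply Cauchy's inequality to the integral, and note that $q|h^{-s}|^2/\varphi(g)=g/\varphi(g)\ll q^\epsilon$. If $\chi^*$ has conductor $r$ and $d=q/r$, then $h\mid d$, so $P(s)\ll(\ell q)^\epsilon\rho(\ell)\rho(d)$. Finally, each $\chi^*$ occurs for at most $\tau(q)$ values of $g$.
\end{proof}

\subsection{Second moment of Dirichlet twists}
\begin{lemma}\label{hybrid}
Let $R\ge1$ and let $D$ be a positive integer. Then
\[
\mathcal M(R;D):=\sum_{\substack{r\le R\\ D\mid r}}\ \sumstar_{\chi\,(r)}\int_{\mathbb R}\frac{|L(1/2+it,\pi\times\chi)|^2}{(1+r|t|/R)^2}\dd t\ll R^\epsilon\Big(\frac{R^2}D+R^{3/2}\Big).
\]
\end{lemma}
\begin{proof}
Let $Y,T\ge1$, $r\le Y$ and $|t|\le T$, and apply \eqref{afe} at $s=1/2+it$. By Stirling's formula, $L_\infty(s+w)/L_\infty(s)\ll_\sigma T^{3\sigma/2}e^{O(|w|)}$ on $\Re w=\sigma$. Taking $\sigma$ large shows that the terms $n>X:=(YT)^{3/2+\epsilon}$ contribute $O(1)$. In the other terms we take $\sigma=\epsilon$, and Cauchy's inequality gives
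\[
|L(1/2+it,\pi\times\chi)|^2\ll1+(YT)^{3\epsilon}\int_{\mathbb R}\Big|\sum_{n\le X}\frac{\lambda_\pi(1,n)\chi(n)}{n^{1/2+\epsilon+iv+it}}\Big|^2e^{-|v|}\dd v.
\]
Applying Lemma~\ref{sieve} for each $v$, and then the Rankin--Selberg bound, we obtain
\begin{equation}\label{box}
\sum_{\substack{r\le Y\\ D\mid r}}\ \sumstar_{\chi\,(r)}\int_{-T}^T|L(1/2+it,\pi\times\chi)|^2\dd t\ll(YT)^\epsilon\Big(\frac{Y^2T}D+(YT)^{3/2}\Big).
\end{equation}
Split $\mathcal M(R;D)$ into $O(\log2R)$ ranges $Y/2<r\le Y$ with $1\le Y\le R$. By \eqref{box} with $T=2^jR/Y$ for $j\ge0$, each range contributes
\[
\ll\sum_{j\ge0}4^{-j}(2^jR)^\epsilon\Big(\frac{2^jR^2}D+(2^jR)^{3/2}\Big)\ll R^\epsilon\Big(\frac{R^2}D+R^{3/2}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{od}
We have
\[
\OD(a_{\ell,N})\ll(\ell N)^\epsilon\rho(\ell)^2\Big(\frac{Q^2}{M_2}+Q^{3/2}\Big).
\]
\end{lemma}
\begin{proof}
Insert Lemma~\ref{chars} into the definition of $\OD$. For $q\le Q$ we have
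\[
(1+q|t|/Q)^{-2}\le(1+|v|)^2(1+q|t+v|/Q)^{-2},
\]
so we may take $t+v$ as a new variable and integrate out $v$. The condition $M_2\mid dr$ says that $r$ is divisible by $D_d=M_2/(M_2,d)$. Hence
\[
\OD(a_{\ell,N})\ll(\ell N)^\epsilon\rho(\ell)^2\sum_{d\le Q}\rho(d)^2\mathcal M(Q/d;D_d).
\]
Since $D_d\ge M_2/d$, Lemma~\ref{hybrid} gives
\[
\mathcal M(Q/d;D_d)\ll\frac{Q^\epsilon}{d^{1+\epsilon}}\Big(\frac{Q^2}{M_2}+Q^{3/2}\Big),
\]
and the sum over $d$ converges by Lemma~\ref{rho}.
\end{proof}

\section{Conclusion}
Lemma~\ref{rho} gives $\sum_m|a_{\ell,N}(m)|^2\ll(\ell N)^\epsilon\rho(\ell)^2$. Now fix $0<\epsilon\le1/4$. As $Q=3N/M_1$, Lemmas~\ref{unfold} and \ref{od} show that, for all $\ell$ and $N$,
\begin{align*}
\mathcal T(\ell,N)&\ll(\ell N)^{2\epsilon}\rho(\ell)^2M_1\Big(1+\frac N{M_1^2M_2}+\frac{N^{1/2}}{M_1^{3/2}}\Big)\\
&\le(\ell N)^{2\epsilon}\rho(\ell)^2M_1\Delta\,\Big(1+\frac{\ell^2N}Z\Big),
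\end{align*}
where, since $Z=(M_1M_2)^{3/2}$,
\[
\Delta=1+\frac Z{M_1^2M_2}+\frac{Z^{1/2}}{M_1^{3/2}}=1+\Big(\frac{M_2}{M_1}\Big)^{1/2}+\Big(\frac{M_2}{M_1}\Big)^{3/4}.
\]
We substitute this into \eqref{minkowski} and use $(1+x)^{-1/2}\le x^{-2\epsilon}$ to get
\[
\mathcal S_\pi(M)^{1/2}\ll(M_1\Delta)^{1/2}Z^{2\epsilon}\sum_{\ell\ge1}\frac{\rho(\ell)}{\ell^{1+3\epsilon}}\sum_NN^{-\epsilon}.
\]
The sum over $N$ is geometric. The sum over $\ell$ converges by Lemma~\ref{rho}, because $\rho\le\rho^2$. Thus
\[
\mathcal S_\pi(M)\ll M^{6\epsilon}M_1\Delta\ll M^{6\epsilon}\big(M_1+M_1^{1/4}M_2^{3/4}\big).
\]
As $\epsilon$ may be taken arbitrarily small, both assertions of Theorem~\ref{main} follow. \qed

\end{document}
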